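\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\rmin}{\varrho_{\min}}
\newcommand{\rmax}{\varrho_{\max}}

\title{Optimal Survival Times for Any Number of Competing Infections with Mutually Exclusive Immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the IRIR process, several infections spread on a graph with $n$ vertices, and a recovered vertex is immune only to the infection it had last.
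For two infections whose rates are of the order of the inverse degree, Klodt and Krejca located an epidemic threshold.
Above it, they proved a survival time of $\exp(\Omega(n/\ln n))$ on sufficiently jumbled graphs.
Below it, they proved an expected survival time of $O(n\ln n)$ on perfectly mixed graphs.

We determine the threshold for any constant number of infections, as well as the order of the exponent above it.
For infection rates $\lambda_i$, constant recovery rates $\varrho_i$, and degree $d$, let $H=\sum_i\max\{0,1-\varrho_i/(\lambda_i d)\}$, and let $\eta>0$ be a constant.
If $H\ge 1+\eta$ and each infection starts on linearly many vertices, the survival time on jumbled graphs is $\exp(\Theta(n))$.
This needs no upper bound on the infection rates, and it includes Erd\H{o}s--R\'enyi graphs of large constant average degree.
If $H\le 1-\eta$ and $d$ exceeds a constant, the expected survival time is $O(n)$ on \emph{every} graph of maximum degree at most $d$.
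On perfectly mixed graphs, the expected survival time below the threshold is $\Theta(\ln n)$ from a linear start, but $\Theta(n^{1/3})$ from the worst start as soon as one infection can spread by itself.
At the threshold, the worst case is $\Theta(n^{1/2})$ if every infection can spread by itself, which is automatic for two infections.
\end{abstract}

\section{Introduction}

Stochastic infection processes describe how infections move along the edges of a graph.
On a finite graph, all infections eventually vanish, and the central question is how long this takes.
For the SIS process on well-connected graphs, this \emph{survival time} jumps from logarithmic to exponential at an \emph{epidemic threshold}~\cite{GMT05}.
Processes with immunity are harder to analyze, as they are usually not monotone.

Klodt and Krejca~\cite{KK26} recently introduced the \emph{IRIR process}, in which each new infection of a vertex erases its previous immunity.
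They consider two infections with constant recovery rates $\varrho_i$ and infection rates $\lambda_i=c_i/(pn)$, where $n$ is the number of vertices, $p$ is the density of the graph, and $c_1,c_2$ are constants.
Their main result concerns the case $\varrho_1/c_1+\varrho_2/c_2<1$, with both infections starting on linearly many vertices.
It states that, with high probability, the process survives for a time of $\exp(\Omega(n/\ln n))$ on $(p,o(pn/\ln n))$-jumbled graphs.
These include Erd\H{o}s--R\'enyi graphs of average degree $\omega(\ln^2 n)$.
For $\varrho_1/c_1+\varrho_2/c_2>1$, they bound the expected survival time on perfectly mixed graphs, that is, weighted cliques, by $O(n\ln n)$.
They ask what happens for more infections, for more general graphs, and for very strong infections, and whether their upper bound can be lowered.

\paragraph{Our Contribution}
We strengthen both sides of this threshold and prove it for any constant number $k\ge2$ of infections.
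For a degree $d$, the deciding quantity is
\begin{equation}\label{eq:H}
H(d)=\sum_{i=1}^{k}\max\Bigl\{0,\,1-\frac{\varrho_i}{\lambda_i d}\Bigr\}.
\end{equation}
Its $i$-th summand is the herd immunity threshold of infection $i$, that is, the fraction of vertices that need to be immune to $i$ in order to stop it.
As each vertex holds only one immunity, all infections can be stopped at once only if $H(d)\le1$.
For two infections and $d=pn$, the condition $H(d)>1$ is the same as $\varrho_1/c_1+\varrho_2/c_2<1$.

\textbf{Exponential survival.}
Let $\eta>0$ be a constant.
If $H(pn)\ge1+\eta$, we prove a survival time of $\exp(\Omega(n))$ on $(p,\varepsilon pn)$-jumbled graphs, for a \emph{constant} $\varepsilon>0$ (Theorem~\ref{thm:survival}).
The infection rates may be arbitrarily large and arbitrarily unbalanced.
The bound is optimal up to the constant in the exponent, since no graph and no infection rates yield more than $\exp(O(n))$ (Theorem~\ref{thm:ceiling}).

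\textbf{Extinction on all graphs.}
If $H(d)\le1-\eta$ and $d$ exceeds a constant, we prove an expected survival time of $O(n)$ on every graph of maximum degree at most $d$ (Theorem~\ref{thm:extinction}).
No mixing assumption is needed.
Thus, the threshold is tight on regular expanders of large constant degree and on Erd\H{o}s--R\'enyi graphs of large logarithmic degree (Corollary~\ref{cor:threshold}).

\textbf{Exact orders on perfectly mixed graphs.}
Below the threshold, we replace $O(n\ln n)$ by $\Theta(\ln n)$ for a linear start and by $\Theta(n^{1/3})$ for the worst start, where the latter requires that not all infections are subcritical by themselves.
At the threshold, the worst case for two infections is $\Theta(n^{1/2})$ (Theorem~\ref{thm:clique}).
For two infections with constant $c_1$ and $c_2$, this covers all parameters.

\paragraph{Outline}
Section~\ref{sec:related} places our results and methods in the literature, and Section~\ref{sec:prelim} fixes the notation.
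Section~\ref{sec:main} states our bounds and explains the ideas behind them.
Section~\ref{sec:multi} shows that the equilibrium can be unstable for three infections, and Section~\ref{sec:outlook} lists what remains open.
The appendix contains the full proofs of the bounds.

\section{Related Work}\label{sec:related}

To our knowledge, the bounds of Klodt and Krejca~\cite{KK26} are the only previous ones for the IRIR process.
We first compare our results with those for related processes and then credit the methods that we build on.

\textbf{Novelty of our results.}
For the SIS process, Ganesh, Massouli\'e, and Towsley~\cite{GMT05} prove long survival from expansion and fast extinction from a linearization that applies to all graphs.
For the IRIR process, such a linearization ignores immunity and only helps if the infections are subcritical by themselves.
For the SIRS process, Friedrich et al.~\cite{FGKKP24} prove exponential survival on expanders, and Lam and Nguyen~\cite{LN26} do so on sparse random graphs for sufficiently large rates.
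The scales $n^{1/3}$ and $n^{1/2}$ are known from the critical SIR process~\cite{ML98} and the critical SIS process~\cite{DL06}, respectively.
For $k\ge3$, Klodt and Krejca define the model, compute its equilibria, and predict a survival condition that is equivalent to $H>1$.
We confirm this prediction.

\textbf{Novelty of our analysis.}
Our lower bound starts from two established ideas.
First, an attractor of the mean-field equations leads to exponentially long survival; see, for example, Faure and Schreiber~\cite{FS14}.
The underlying approximation goes back to Kurtz~\cite{Kur70}, and Keliger~\cite{Kel21} studies it on quasi-random graphs.
Second, one can show that the boundary of the state space is repelling by means of an \emph{average Lyapunov function}~\cite{Hof81,Hut84,Sch00}.
Our contribution there is to verify this criterion for any number of infections and to make the argument uniform over unbounded rates.
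The weighted sum of logarithms that we use, both there and on perfectly mixed graphs, is the potential from the upper bound in~\cite{KK26}.

Our extinction result needs a different approach.
Mean-field approximations on general graphs of large degree, such as those of Keliger and R\'ath~\cite{KR24}, concern bounded time intervals and do not yield extinction.
We use a potential that depends on a random sample of the \emph{future} of the process, and we pay for this dependence by the length of a description of the sample.
This principle is familiar from sample compression~\cite{LW86}.
The description is the Cartier--Foata normal form~\cite{CF69}, which we count as in the algorithmic local lemma~\cite{KS11}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.}
We write $[k]=\{1,\dots,k\}$ and $u_+=\max\{u,0\}$.
Graphs are finite, simple, and undirected, and asymptotic notation refers to their number $n$ of vertices.
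The number $k\ge2$ of infections and the recovery rates are constants throughout, and all other constants may depend on them.

\paragraph{The IRIR process.}
Each vertex is either \emph{infected by} or \emph{recovered from} exactly one infection $i\in[k]$.
It is \emph{susceptible} to $i$ if it is recovered from some $j\ne i$.
For each $i$, every edge has a Poisson clock of rate $\lambda_i>0$ and every vertex has one of rate $\varrho_i>0$, all of them independent.
When the $i$-clock of an edge triggers while one endpoint is infected by $i$ and the other one is susceptible to $i$, the latter becomes infected by $i$.
When the $i$-clock of a vertex infected by $i$ triggers, the vertex recovers from $i$.
Each such change is a \emph{step}.
The smallest and the largest recovery rate are $\rmin$ and $\rmax$.

Let $I_i$ and $R_i$ be the numbers of vertices infected by and recovered from $i$, and let $I=\sum_iI_i$.
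The \emph{survival time} $T$ is the first time with $I=0$.
We use the fractions
\[
x_i=\frac{I_i}{n},\qquad y_i=\frac{R_i}{n},\qquad X=\sum_i x_i,\qquad Y=\sum_i y_i=1-X,\qquad s_i=Y-y_i .
\]
The vector $z=(x_1,\dots,x_k,y_1,\dots,y_k)$ lies in the probability simplex $\Sigma\subseteq\R^{2k}$.
When a degree $d$ is fixed, we put $c_i=\lambda_id$ and $w_i=\varrho_i/c_i$, so that \eqref{eq:H} reads $H=\sum_i(1-w_i)_+$.
The \emph{mean-field equations} on $\Sigma$ are
\begin{equation}\label{eq:ode}
\dot x_i=x_i(c_is_i-\varrho_i),\qquad \dot y_i=\varrho_ix_i-y_i\sum_{j\ne i}c_jx_j .
\end{equation}

\paragraph{Perfectly mixed and jumbled graphs.}
A \emph{perfectly mixed} graph of density $p\in(0,1]$ is a clique on which all infection rates are multiplied by $p$.
A graph is \emph{$(p,\alpha)$-jumbled} if each vertex set $U$ spans $p\binom{|U|}{2}\pm\alpha|U|$ edges.
We only need a weaker property.
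We call a graph \emph{$(p,\varepsilon)$-mixed} if, for all disjoint vertex sets $U$ and $W$, the number $e(U,W)$ of edges between them satisfies
\[
\bigl|e(U,W)-p|U||W|\bigr|\le\varepsilon pn^2 .
\]
Counting the edges within $U$, $W$, and $U\cup W$ shows that each $(p,\varepsilon pn/2)$-jumbled graph is $(p,\varepsilon)$-mixed.
A clique is $(1,0)$-mixed, so results for mixed graphs apply to perfectly mixed graphs.
For all of these classes, we use $d=pn$.

\paragraph{Drift analysis.}
For a function $\Phi$ of the configuration, its \emph{drift} $\cL\Phi$ is the sum, over all possible steps, of the rate of the step times the change of $\Phi$.
We use the additive and the multiplicative drift theorem~\cite{Len20} in continuous time, where they follow from Dynkin's formula.

\begin{lemma}[Drift]\label{lem:drift}
Let $\Phi\ge0$ have the initial value $\Phi_0$, let $T'$ be a stopping time, and let $\delta>0$.
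If $\cL\Phi\le-\delta$ before $T'$, then $\E[T']\le\Phi_0/\delta$.
If $\Phi_0\ge1$, and if $\Phi\ge1$ and $\cL\Phi\le-\delta\Phi$ before $T'$, then $\E[T']\le(1+\ln\Phi_0)/\delta$.
\end{lemma}

\section{Bounds on the Survival Time}\label{sec:main}

Our main result shows exponential survival for all infection rates that exceed the threshold by a constant margin.

\begin{theorem}\label{thm:survival}
For all constants $\eta,\sigma>0$, there are constants $\varepsilon,a>0$ such that the following holds for sufficiently large $n$.
Let $p\in(0,1]$, and consider an IRIR process on a $(p,\varepsilon)$-mixed graph with arbitrary infection rates that satisfy $H(pn)\ge1+\eta$.
If initially $I_i\ge\sigma n$ for all $i\in[k]$, then $\Pr[T\le\eu^{an}]\le\eu^{-an}$.
\end{theorem}

The order of the exponent cannot be improved.

\begin{theorem}\label{thm:ceiling}
There is a constant $K$ such that $\E[T]\le\eu^{Kn}$ for all graphs, all infection rates, and all initial configurations.
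\end{theorem}

Below the threshold, a bound on the degrees suffices for fast extinction.

\begin{theorem}\label{thm:extinction}
For each constant $\eta>0$, there are constants $d_0$ and $K$ such that the following holds.
Let $d\ge d_0$, and consider an IRIR process with $H(d)\le1-\eta$ on a graph of maximum degree at most $d$.
Then, from every initial configuration, the expected number of steps is at most $Kn$, and $\E[T]\le Kn/\rmin$.
\end{theorem}

Together, these theorems give a tight threshold on sparse graphs.

\begin{corollary}\label{cor:threshold}
For all constants $\eta,\sigma>0$, there are constants $\varepsilon,d_0>0$ such that the following holds.
Let $G$ be a $d$-regular graph with $d\ge d_0$ in which all adjacency eigenvalues but the largest have absolute value at most $\varepsilon d$.
If initially $I_i\ge\sigma n$ for all $i\in[k]$, then
\[
\E[T]\in O(n)\ \text{ if } H(d)\le1-\eta,\qquad\text{and}\qquad \E[T]\in\exp(\Theta(n))\ \text{ if } H(d)\ge1+\eta .
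\]
With high probability, the Erd\H{o}s--R\'enyi graph $G(n,d/n)$ satisfies the first bound if $d\ge d_0\ln n$ and the second bound if $d\ge d_0$.
\end{corollary}

For constant $d$, the non-trivial eigenvalues of a random $d$-regular graph are at most $2\sqrt{d-1}+1$ in absolute value with high probability~\cite{Fri08}.
Hence, Corollary~\ref{cor:threshold} applies to these graphs once $d$ is large.
On perfectly mixed graphs, we obtain exact orders below and at the threshold.

\begin{theorem}\label{thm:clique}
Consider an IRIR process on a perfectly mixed graph such that $c_1,\dots,c_k$ are constants.
Let $T_{\max}$ be the maximum of $\E[T]$ over all initial configurations.
\begin{enumerate}
\item If $H<1$ and initially $I_i\ge\sigma n$ for all $i$ and a constant $\sigma>0$, then $\E[T]\in\Theta(\ln n)$.
\item If $w_i>1$ for all $i$, then $T_{\max}\in\Theta(\ln n)$.
\item If $H<1$ and $w_i\le1$ for some $i$, then $T_{\max}\in\Theta(n^{1/3})$.
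\item If $H=1$ and $w_i<1$ for all $i$, then $T_{\max}\in\Theta(n^{1/2})$.
\end{enumerate}
\end{theorem}

For $k=2$, the equation $H=1$ implies $w_1,w_2<1$.
Thus, items 2 to 4 cover all cases with $H\le1$ for two infections.

\paragraph{Proof overview.}
We describe the ideas for Theorems~\ref{thm:survival} and~\ref{thm:extinction} below.
Theorem~\ref{thm:clique} rests on the observation that a weighted geometric mean of the infections that are still present behaves much like a single infection.
Below the threshold, it resembles an SIR process that feeds on the vertices recovered from extinct infections.
At the threshold, it resembles a critical SIS process.

\subsection{Trapping the Process Away from Extinction}

We do not track the distance to an equilibrium.
Instead, we look for a set $Q\subseteq\Sigma$ of states with $X>0$ and for a constant $\tau$ such that every approximate solution of \eqref{eq:ode} that starts in $Q$ is in $Q$ again at time $\tau$ (Lemma~\ref{lem:trap}).
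Over a window of constant length, the process is such an approximate solution except with probability $\exp(-\Omega(n))$ (Lemma~\ref{lem:accurate}).
A union bound over the windows then proves Theorem~\ref{thm:survival}.
As the accuracy that we need is a constant, so is $\varepsilon$.

For bounded $c_i$, the set $Q$ is a superlevel set of $\prod_{i\in S}x_i^{1/c_i}$ for a suitable set $S$ of strong infections.
We treat unbounded rates by letting $(c_1,\dots,c_k)$ range over the compact space $[0,\infty]^k$.
If one coordinate is infinite, the limit is an SIRS-type system.
If several are infinite, almost no vertex stays recovered, and two of the strongest infections keep each other alive.

\subsection{A Potential That Looks into the Future}

Color each vertex by the infection that last tried to infect it.
The infections of a vertex are at most as many as its changes of color.
Hence, it suffices to show that many attempts are wasted on vertices that already have the color of the attempt.
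If the sources and the colors of all attempts were fixed in advance, this would follow from the Cauchy--Schwarz inequality, applied at each vertex to a forecast of its next color.
However, later attempts depend on the outcomes of earlier ones, so such a forecast may reveal these outcomes.

We therefore compute the forecasts from a random $d^{-1/2}$-fraction of the attempts.
This sample is large enough for good forecasts.
At the same time, only the relative order of nearby attempts matters, so each sampled attempt is described by $O(\ln d)$ bits.
In total, the forecasts reveal only $O(d^{-1/2}\ln d)$ bits per attempt, which is too little to bias the outcomes (Lemma~\ref{lem:recolor}).

\section{Dynamics for More than Two Infections}\label{sec:multi}

The potential of Klodt and Krejca~\cite{KK26} comes from a Lyapunov function for the equilibrium of \eqref{eq:ode}.
For $k\ge3$, their idealized discussion suggests that the surviving infections again settle in a stable state.
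We show that this can fail.
Hence, such a Lyapunov function does not exist in general, and Theorem~\ref{thm:survival} requires another argument.
Oscillations with more than two strains also occur in other models of cross-immunity~\cite{ALL97}.

\begin{theorem}\label{thm:unstable}
Let $k=3$, $(c_1,c_2,c_3)=(10,200,200)$, and $(\varrho_1,\varrho_2,\varrho_3)=(1,90,90)$.
Then $H=2$, and the unique equilibrium of \eqref{eq:ode} with all coordinates positive is linearly unstable.
\end{theorem}

\begin{proof}
The equations $s_i=w_i$ give $(y_1,y_2,y_3)=(\frac25,\frac1{20},\frac1{20})$, and the remaining ones give $(x_1,x_2,x_3)=(\frac{40}{81},\frac1{324},\frac1{324})$.
The set where $x_2=x_3$ and $y_2=y_3$ is invariant.
On it, with $x'=x_2+x_3$, the system becomes
\[
\dot x_1=x_1\bigl(9-10(x_1+x'+y_1)\bigr),\qquad
\dot x'=x'\bigl(10-100(x_1+x'-y_1)\bigr),\qquad
\dot y_1=x_1-200x'y_1 .
\]
With $b=50/81$, its Jacobian at the equilibrium and the characteristic polynomial are
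\[
\begin{pmatrix}-8b&-8b&-8b\\-b&-b&b\\1&-80&-2b\end{pmatrix}
\qquad\text{and}\qquad
\mu^3+11b\mu^2+(18b^2+88b)\mu+1296b^2 .
\]
Since $11b(18b^2+88b)<1166b^2<1296b^2$, the Routh--Hurwitz criterion yields a root with positive real part.
\end{proof}

\section{Outlook}\label{sec:outlook}

On Erd\H{o}s--R\'enyi graphs of average degree $o(\ln n)$, we establish only the survival side of the threshold.
These graphs have vertices whose degree is far above the average, and one would need to show that such vertices cannot sustain the infections.
We also do not know whether the bound $O(n)$ can be lowered to the orders of Theorem~\ref{thm:clique} on sparse expanders.

On perfectly mixed graphs with constant $c_i$, one case is missing from our worst-case bounds, namely $k\ge3$ with $H=1$ and some $w_i\ge1$.
Last, we keep the recovery rates constant throughout.
It would be interesting to see how the exponent changes when their ratio grows with $n$.

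\begin{thebibliography}{FGKKP24}
\small
\bibitem[ALL97]{ALL97} V.~Andreasen, J.~Lin, and S.~A. Levin. The dynamics of cocirculating influenza strains conferring partial cross-immunity. \emph{J. Math. Biol.} 35 (1997), 825--842.
\bibitem[CF69]{CF69} P.~Cartier and D.~Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Mathematics 85, Springer, 1969.
\bibitem[DL06]{DL06} R.~G. Dolgoarshinnykh and S.~P. Lalley. Critical scaling for the SIS stochastic epidemic. \emph{J. Appl. Probab.} 43 (2006).
\bibitem[FGKKP24]{FGKKP24} T.~Friedrich, A.~G\"obel, N.~Klodt, M.~S. Krejca, and M.~Pappik. Analysis of the survival time of the SIRS process via expansion. \emph{Electron. J. Probab.} 29 (2024).
\bibitem[Fri08]{Fri08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195 (2008).
\bibitem[FS14]{FS14} M.~Faure and S.~J. Schreiber. Quasi-stationary distributions for randomly perturbed dynamical systems. \emph{Ann. Appl. Probab.} 24 (2014).
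\bibitem[GMT05]{GMT05} A.~Ganesh, L.~Massouli\'e, and D.~Towsley. The effect of network topology on the spread of epidemics. In \emph{Proc. INFOCOM}, 2005.
\bibitem[Hof81]{Hof81} J.~Hofbauer. A general cooperation theorem for hypercycles. \emph{Monatsh. Math.} 91 (1981).
\bibitem[Hut84]{Hut84} V.~Hutson. A theorem on average Liapunov functions. \emph{Monatsh. Math.} 98 (1984).
\bibitem[Kel21]{Kel21} D.~Keliger. Markov processes on quasi-random graphs. arXiv:2105.13446, 2021.
\bibitem[KK26]{KK26} N.~Klodt and M.~S. Krejca. A tight epidemic threshold for competing stochastic infection processes with mutually exclusive immunity. arXiv:2605.19933, 2026.
\bibitem[KR24]{KR24} D.~Keliger and B.~R\'ath. Concentration and mean field approximation results for Markov processes on large networks. arXiv:2408.16908, 2024.
\bibitem[KS11]{KS11} K.~Kolipaka and M.~Szegedy. Moser and Tardos meet Lov\'asz. In \emph{Proc. STOC}, 2011.
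\bibitem[Kur70]{Kur70} T.~G. Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{J. Appl. Probab.} 7 (1970).
\bibitem[Len20]{Len20} J.~Lengler. Drift analysis. In \emph{Theory of Evolutionary Computation}, Springer, 2020.
\bibitem[LN26]{LN26} P.~Lam and O.~Nguyen. Supercriticality of the SIRS on random networks. arXiv:2604.28150, 2026.
\bibitem[LW86]{LW86} N.~Littlestone and M.~K. Warmuth. Relating data compression and learnability. Manuscript, 1986.
\bibitem[ML98]{ML98} A.~Martin-L\"of. The final size of a nearly critical epidemic, and the first passage time of a Wiener process to a parabolic barrier. \emph{J. Appl. Probab.} 35 (1998).
\bibitem[Sch00]{Sch00} S.~J. Schreiber. Criteria for $C^r$ robust permanence. \emph{J. Differential Equations} 162 (2000).
\end{thebibliography}

\appendix

\section{Mathematical Tools}

We begin with a concentration bound that is uniform in the infection rates.
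Let $nD_i(t)$ be the number of recoveries from $i$ up to time $t$.
For $j\ne i$, let $nN_{ij}(t)$ be the number of times up to $t$ that a vertex recovered from $j$ is infected by $i$.
Let $pn^2e_{ij}(t)$ be the number of edges between the vertices infected by $i$ and those recovered from $j$ at time $t$.
The two counting processes have the rates $n\varrho_ix_i$ and $nc_ie_{ij}$.
We call a trajectory \emph{$\xi$-accurate on $[0,\tau]$} if, for all $t\le\tau$ and all $i\ne j$,
\[
\Bigl|D_i(t)-\int_0^t\varrho_ix_i\Bigr|\le\xi,\qquad
\Bigl|N_{ij}(t)-\int_0^tc_ie_{ij}\Bigr|\le\xi,\qquad
|e_{ij}(t)-x_i(t)y_j(t)|\le\xi .
\]

\begin{lemma}\label{lem:accurate}
For all constants $\tau,\xi>0$, there is a constant $\beta>0$ such that the following holds.
On each $(p,\xi)$-mixed graph, for all infection rates and all initial configurations, the trajectory is $\xi$-accurate on $[0,\tau]$ with probability at least $1-2k^2\eu^{-\beta^2n}$.
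\end{lemma}

\begin{proof}
The third condition always holds.
Let $M$ be one of the $k^2$ counting processes, let $A$ be the integral of its rate, and let $0<\beta\le1/2$.
Both $\exp(\pm\beta M-(\eu^{\pm\beta}-1)A)$ are non-negative martingales.
By the maximal inequality, both stay below $\eu^{\beta^2n}$ forever with probability at least $1-2\eu^{-\beta^2n}$.
In this case, $M\le(1+\beta)A+\beta n$ and $(1-\beta)A\le M+\beta n$, and hence
\[
|M-A|\le2\beta(\min\{M,A\}+n).
\]
For recoveries, we have $A\le\rmax\tau n$ up to time $\tau$, so their number is $O(n)$.
The number of infections exceeds the number of recoveries by at most $n$, so it is $O(n)$ as well.
Thus, all errors are $O(\beta n)$, and we choose $\beta$ small enough.
\end{proof}

The next lemma is a version of the criterion for average Lyapunov functions~\cite{Hof81,Hut84,Sch00}.
We include its short proof.

\begin{lemma}\label{lem:average}
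Let $\phi$ be a continuous semiflow on a compact metric space.
Let $\Psi\ge0$ and $g$ be continuous functions with $\Psi(\phi_tz)\ge\Psi(z)\exp(\int_0^tg(\phi_uz)\dd u)$ for all $z$ and $t$.
Suppose that $\{\Psi=0\}$ is forward invariant and that $\int g\dd\mu>0$ for each ergodic invariant probability measure $\mu$ on this set.
Then there are $\tau\ge1$ and $\delta_0>0$ such that, for all $\delta\in(0,\delta_0]$, the inequality $\Psi(z)\ge\delta$ implies $\Psi(\phi_\tau z)\ge2\delta$.
\end{lemma}

\begin{proof}
We claim that there is an integer $\tau\ge1$ with $\int_0^\tau g(\phi_uz)\dd u>1$ whenever $\Psi(z)=0$.
Otherwise, pick a violating orbit segment for each $\tau$.
The normalized occupation measures of these segments have a weak limit point $\mu$, which is an invariant measure on $\{\Psi=0\}$ with $\int g\dd\mu\le0$.
By the ergodic decomposition, this contradicts the assumption.

By compactness, the claimed inequality extends to $\{\Psi\le\delta_1\}$ for some $\delta_1>0$.
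On this set, $\Psi(\phi_\tau z)\ge2\Psi(z)$.
Outside of it, $\Psi(\phi_\tau z)\ge\delta_1\exp(-\tau\max|g|)=:2\delta_0$.
\end{proof}

\section{Bounding the Survival Time Above the Threshold}

We regard $H=\sum_i(1-\varrho_i/c_i)_+$ as a continuous function of $c\in[0,\infty]^k$.
The following deterministic lemma provides the trap.

\begin{lemma}\label{lem:trap}
Let $\sigma>0$, and let $c^0\in[0,\infty]^k$ satisfy $H>1$.
Then there are $\tau\ge1$, $\xi>0$, a neighborhood $\mathcal U$ of $c^0$, and a set $Q\subseteq\Sigma$ with $\{\min_ix_i\ge\sigma\}\subseteq Q\subseteq\{X>0\}$ such that the following holds.
Each trajectory with $c\in\mathcal U$ and $z(0)\in Q$ that is $\xi$-accurate on $[0,\tau]$ satisfies $z(\tau)\in Q$.
\end{lemma}

\begin{proof}
In this proof, $w_i=\varrho_i/c_i^0\in[0,\infty]$ and $A=\{i\mid c_i^0=\infty\}$.
We choose $Q$ and $\tau$ depending only on $c^0$ and $\sigma$.
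The symbol $o(1)$ denotes terms that tend to $0$ as $\xi\to0$ and $c\to c^0$, uniformly over $t\le\tau$ and over all accurate trajectories that start in $Q$.

We first record what an infinite rate implies.
We have $x_i(t)=x_i(0)+\sum_jN_{ij}(t)-\int_0^t\varrho_ix_i+o(1)$.
Variation of constants turns this into
\begin{equation}\label{eq:voc}
x_i(t)=\eu^{-\varrho_it}x_i(0)+\sum_{j\ne i}\int_0^t\eu^{-\varrho_i(t-u)}\dd N_{ij}(u)+o(1).
\end{equation}
Let $i\in A$ and $j\ne i$.
Since $N_{ij}(\tau)\le1+\sum_lD_l(\tau)$ is bounded, we get $\int_0^\tau x_iy_j\le(N_{ij}(\tau)+\xi)/c_i+\xi\tau=o(1)$.
If $x_i(0)$ is at least a fixed positive constant, then $x_i$ stays bounded away from $0$ by \eqref{eq:voc}.
Using also that $y_j(\tau)\le y_j(t)+\varrho_j(\tau-t)+2\xi$ for all $t\le\tau$, we obtain in this situation
\begin{equation}\label{eq:fast}
\int_0^\tau y_j=o(1)\qquad\text{and}\qquad y_j(\tau)=o(1)\qquad\text{for all }j\ne i .
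\end{equation}

\textbf{Case 1: $A$ is empty.}
Let $\phi$ be the semiflow of \eqref{eq:ode} with the rates $c^0$.
By Gr\"onwall's inequality, $z(\tau)=\phi_\tau z(0)+o(1)$.
The function $F(u)=\sum_i(1-w_i/u)_+$ is continuous and non-decreasing, vanishes for small $u>0$, and has $F(1)>1$.
Let $\theta\in(0,1)$ be the smallest solution of $F(\theta)=1$, and put
\[
S=\{i\mid w_i<\theta\},\qquad\Psi=\prod_{i\in S}x_i^{1/c_i^0},\qquad g=\sum_{i\in S}(s_i-w_i).
\]
Then $\Psi(\phi_tz)=\Psi(z)\exp(\int_0^tg(\phi_uz)\dd u)$.
Let $\mu$ be an ergodic measure on $\{\Psi=0\}$, and denote averages under $\mu$ by a bar.
Each set $\{x_i=0\}$ is invariant.
Hence, there is a set $J\subseteq[k]$ such that, $\mu$-almost surely, $x_i>0$ exactly for $i\in J$.
Note that $S\not\subseteq J$.
If $J$ is empty, then $Y=1$ almost surely, and
\[
\bar g\ge\sum_{i\in S}(1-w_i)-1>F(\theta)-1=0 .
\]
Now let $J$ be non-empty.
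For $i\in J$, the quantity $\frac1t\ln(x_i(\phi_tz)/x_i(z))$ tends to $c_i^0\bar s_i-\varrho_i$ by the ergodic theorem, and it tends to $0$ in probability by invariance.
Thus, $c_i^0>0$ and $\bar s_i=w_i$.
For $j\notin J$, the derivative $\dot y_j=-y_j\sum_{i\in J}c_i^0x_i$ has average $0$, so $y_j=0$ almost surely.
Consequently,
\[
0<\bar Y=\sum_{i\in J}\bar y_i=\sum_{i\in J}(\bar Y-w_i)\le\bar YF(\bar Y).
\]
This implies $\bar Y\ge\theta$, and thus $\bar g=\sum_{j\in S\setminus J}(\bar Y-w_j)>0$.
Hence, Lemma~\ref{lem:average} applies.
We take its $\tau$ and $Q=\{\Psi\ge\delta\}$, where $\delta\le\delta_0$ is so small that $Q$ contains $\{\min_ix_i\ge\sigma\}$.
Then $\Psi(z(\tau))\ge2\delta-o(1)$, as required.

\textbf{Case 2: $A$ has one element.}
Say $A=\{1\}$.
As $H>1$, the set $S=\{j\ge2\mid w_j<1\}$ is non-empty.
On the probability simplex with the coordinates $r,y_1,x_2,\dots,x_k$, consider the system
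\begin{equation}\label{eq:sirs}
\dot r=\sum_{j\ge2}\varrho_jx_j-\varrho_1r,\qquad
\dot y_1=\varrho_1r-y_1\sum_{j\ge2}c_j^0x_j,\qquad
\dot x_j=x_j(c_j^0y_1-\varrho_j).
\end{equation}
Let $\Psi=\sum_{j\in S}x_j$ and $g=\min_{j\in S}(c_j^0y_1-\varrho_j)$, so that $\dot\Psi\ge g\Psi$.
Each $j\ge2$ outside of $S$ has $c_j^0\le\varrho_j$ and thus $\dot x_j\le-\varrho_jx_j^2$.
Therefore, all orbits in $\{\Psi=0\}$ converge to the point with $y_1=1$, where $g>0$.
Hence, Lemma~\ref{lem:average} applies, and we take its $\tau$ and $\delta=\min\{\delta_0,\sigma\}$.
A solution of \eqref{eq:sirs} that starts with $\Psi\ge\delta$ has $\Psi\ge\delta\eu^{-\rmax t}$ at time $t$.
Thus, it has $r(\tau)\ge\rmin\tau\delta\eu^{-\rmax\tau}=:2\delta'$, where $\delta'\le\sigma$.
We put $Q=\{\Psi\ge\delta,\ x_1\ge\delta'\}$.

For an accurate trajectory that starts in $Q$, let $r=x_1+\sum_{j\ge2}y_j$.
By \eqref{eq:fast} with $i=1$, we have $N_{lj}(\tau)=o(1)$ for all distinct $l,j\ge2$.
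Moreover, the steps counted by the $N_{1j}$ change none of $r,y_1,x_2,\dots,x_k$.
Hence, these variables satisfy the integral form of \eqref{eq:sirs} up to $o(1)$.
Gr\"onwall's inequality and \eqref{eq:fast} give $\Psi(z(\tau))\ge2\delta-o(1)$ and $x_1(\tau)=r(\tau)-o(1)\ge2\delta'-o(1)$.

\textbf{Case 3: $A$ has at least two elements.}
Let $\kappa=\rmin/(4\rmax)$.
Let $Q$ consist of the states in which at least two of the $x_i$ with $i\in A$ are at least $\min\{\sigma,\kappa/k\}$.
We fix $\tau\ge1$ such that
\begin{equation}\label{eq:tau}
\rmin\int_0^\tau\eu^{-2\rmax(\tau-t)}\bigl(1-\eu^{-\rmin t}\bigr)\dd t>\kappa ,
\end{equation}
which is possible because the left side tends to $2\kappa$.
Applying \eqref{eq:fast} to two different infections shows that $\int_0^\tau Y=o(1)$ and $Y(\tau)=o(1)$.
Thus, $N_{jl}(\tau)=o(1)$ for all $j\notin A$, and \eqref{eq:voc} yields $X'(t):=\sum_{j\notin A}x_j(t)\le\eu^{-\rmin t}+o(1)$.

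Fix $i\in A$, and let $f=y_i+\sum_{j\in A\setminus\{i\}}x_j$.
No infection by a member of $A$ decreases $f$.
Hence, up to $o(1)$, the function $f$ is the sum of a non-negative, non-decreasing function and the integral of
\[
\varrho_ix_i-\sum_{j\in A\setminus\{i\}}\varrho_jx_j\ \ge\ \rmin(1-X'-Y)-2\rmax f .
\]
Here, we used $x_i\ge1-X'-Y-f$.
By variation of constants, $f(\tau)$ is at least the left side of \eqref{eq:tau} minus $o(1)$.
As $y_i(\tau)=o(1)$, we get $\sum_{j\in A\setminus\{i\}}x_j(\tau)\ge\kappa$ for each $i\in A$ once the error terms are small enough.
Choosing the $i\in A$ with the largest $x_i(\tau)$ shows that the second largest value is at least $\kappa/k$.
Thus, $z(\tau)\in Q$.
\end{proof}

The main theorem now follows by compactness.

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
The set $\{c\in[0,\infty]^k\mid H\ge1+\eta\}$ is compact, so finitely many of the neighborhoods from Lemma~\ref{lem:trap} cover it.
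Let $\varepsilon$ be the smallest of their values $\xi$, and let $\beta$ be the smallest of the corresponding constants from Lemma~\ref{lem:accurate}.
Given the infection rates, pick one of these neighborhoods that contains $c$, together with its $Q$ and $\tau$.
The process starts in $Q$.
By the Markov property and a union bound, $\Pr[z(m\tau)\notin Q]\le2k^2m\eu^{-\beta^2n}$ for each positive integer $m$.
Moreover, $z(m\tau)\in Q$ implies $T>m$.
We choose $a=\beta^2/3$ and $m=\lceil\eu^{an}\rceil$.
\end{proof}

For the matching upper bound, the only difficulty is that the total infection rate may be far larger than $n$.

\begin{proof}[Proof of Theorem~\ref{thm:ceiling}]
Fix $i\in[k]$ and any initial configuration.
The expected number of infections up to time $1$ is at most $Bn$, where $B=1+\rmax$.
Let $t_0$ be the first time at which the total rate of infections by $i$ is at most $2Bn$.
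By Markov's inequality for the integral of this rate, $\Pr[t_0\le1]\ge1/2$.

Consider the following three events for the interval $(t_0,t_0+1]$.
First, no $i$-clock triggers on an edge along which $i$ could spread at time $t_0$.
Second, no recovery clock of another infection triggers.
Third, the $i$-clock of every vertex triggers.
Given the past, these events are independent, and they all occur with probability at least $\eu^{-2Bn}\eu^{-k\rmax n}(1-\eu^{-\rmin})^n$.
In this case, no vertex becomes susceptible to $i$ and no vertex becomes infected by $i$, so $i$ is extinct at time $t_0+1$.

Doing this for each infection in turn shows that $\Pr[T\le2k]\ge\eu^{-O(n)}$ from every configuration.
The Markov property concludes the proof.
\end{proof}

\section{Bounding the Survival Time on Graphs of Bounded Degree}

Let $G=(V,E)$ have maximum degree at most $d\ge1$.
We use the following equivalent description of the process.
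Each vertex $u$ infected by $i$ makes \emph{attempts} of color $i$ at rate $c_i=\lambda_id$.
An attempt \emph{hits} each neighbor of $u$ with probability $1/d$, and it hits nothing with the remaining probability.
The vertex that is hit becomes infected by $i$ if it is susceptible to $i$.

Let the $t$-th attempt have the source $u_t$, the color $i_t$, and the target $v_t\in V\cup\{\bot\}$.
Put $p_t(v)=\ind{\{u_t,v\}\in E}/d$.
Given the earlier attempts and $(u_t,i_t)$, we have $v_t=v$ with probability $p_t(v)$.
After the last attempt, we continue the sequence with void attempts, which have no source, $i_t=1$, $p_t\equiv0$, and $v_t=\bot$.
Let $\col_t(v)$ be the color of the last of the first $t$ attempts that hit $v$.
If there is none, $\col_t(v)$ is the infection in the initial state of $v$.

The following lemma shows that many attempts hit a vertex of their own color.
Its proof uses nothing about how the pairs $(u_t,i_t)$ depend on the past.

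\begin{lemma}\label{lem:recolor}
For all constants $\gamma,\xi>0$, there are constants $d_0$ and $K_0$ such that the following holds.
If $d\ge d_0$ and $\pi\in[\gamma,1]^k$ is a probability vector, then, for each positive integer $m$,
\begin{equation}\label{eq:recolor}
\E\Biggl[\sum_{t=1}^m\sum_{v\in V}p_t(v)\Bigl(1-\frac{\ind{\col_{t-1}(v)=i_t}}{\pi_{i_t}}\Bigr)\Biggr]\le\xi m+K_0n .
\end{equation}
\end{lemma}

\begin{proof}
We equip $\R^k$ with the inner product $\langle f,f'\rangle=\sum_jf_jf'_j/\pi_j$ and denote the standard basis by $\unit_1,\dots,\unit_k$.
Probability vectors $f$ and $f'$ satisfy $0\le\langle f,f'\rangle\le1/\gamma$ and, by the Cauchy--Schwarz inequality, $\|f\|^2\ge1$.

\textbf{The potential.}
Let $\ell=\sqrt d$.
Let $b_1,\dots,b_m$ be Bernoulli variables with mean $1/\ell$, independent of each other and of the process.
A non-void attempt $t\le m$ is \emph{marked} if $b_t=1$.
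For each $v\in V$, we define probability vectors backward in time by
\begin{equation}\label{eq:forecast}
f_m(v)=\pi,\qquad f_{t-1}(v)=f_t(v)+b_t\ell p_t(v)\bigl(\unit_{i_t}-f_t(v)\bigr).
\end{equation}
Our potential is
\[
\Phi_t=\sum_{v\in V}\Bigl(\langle f_t(v),\unit_{\col_t(v)}\rangle+\tfrac12\|f_t(v)\|^2\Bigr)\in[0,2n/\gamma].
\]
Let $\varphi_t(v)=\langle f_t(v),\unit_{i_t}-\unit_{\col_{t-1}(v)}\rangle\in[-1/\gamma,1/\gamma]$ and $\varphi_t(\bot)=0$.
Inserting \eqref{eq:forecast} into $\Phi_{t-1}$ gives
\begin{align*}
\Phi_t-\Phi_{t-1}=\varphi_t(v_t)&-b_t\ell\sum_vp_t(v)\bigl\langle\unit_{i_t}-f_t(v),\ \unit_{\col_{t-1}(v)}+f_t(v)\bigr\rangle\\
&-\tfrac12b_t\ell^2\sum_vp_t(v)^2\|\unit_{i_t}-f_t(v)\|^2 .
\end{align*}
The inner product in the first sum equals $\ind{\col_{t-1}(v)=i_t}/\pi_{i_t}+\varphi_t(v)-\|f_t(v)\|^2$.
The second sum is at most $2/(\gamma d)$.
Since $f_t$ depends only on the process and on $b_{t+1},\dots,b_m$, both sums are independent of $b_t$.
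We take expectations, use $\|f_t(v)\|^2\ge1$, and sum over $t$.
This bounds the left side of \eqref{eq:recolor} by
\begin{equation}\label{eq:withZ}
\frac{2n}{\gamma}+\frac{m}{\gamma\ell}+\E[Z],\qquad\text{where}\qquad
Z=\sum_{t=1}^m\Bigl(\sum_vp_t(v)\varphi_t(v)-\varphi_t(v_t)\Bigr).
\end{equation}
The summands of $Z$ need not have mean $0$, because $\varphi_t$ depends on the future.

\textbf{Describing the marked attempts.}
Two pairs in $V\times[k]$ \emph{conflict} if their vertices have distance at most $2$.
Each pair conflicts with at most $\Delta=2kd^2$ pairs.
A \emph{layering} is a finite sequence $F=(F_1,F_2,\dots)$ of non-empty sets of pairs such that no two pairs in the same set conflict and each pair in $F_{j+1}$ conflicts with a pair in $F_j$.
Its size is $|F|=\sum_j|F_j|$, and its \emph{weight} is $(\eu\Delta)^{-|F|}$.
We claim that
\begin{equation}\label{eq:kraft}
\sum_F(\eu\Delta)^{-|F|}\le\eu^n .
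\end{equation}
To this end, we show by induction on $r$ that the continuations of a set $U$ by at most $r$ further sets have a total weight of at most $\eu^{|U|}$.
This is clear for $r=0$.
For the inductive step, we sum over the next set $U'$, which is a possibly empty subset of at most $\Delta|U|$ pairs.
The total is at most $\sum_{U'}(\eu\Delta)^{-|U'|}\eu^{|U'|}\le(1+1/\Delta)^{\Delta|U|}\le\eu^{|U|}$.
Summing over the first set in the same way gives $(1+1/\Delta)^{kn}\le\eu^n$, which proves \eqref{eq:kraft}.

We assign to each marked attempt the smallest positive integer that exceeds the numbers of all earlier marked attempts whose pair conflicts with its own.
Let $F_j^*$ be the set of the pairs $(u_t,i_t)$ of the marked attempts with number $j$.
Then $F^*$ is a layering with $\E[|F^*|]\le m/\ell$.

\textbf{Removing the dependence on the future.}
Fix a layering $F$.
For $v\in V$, list the pairs of $F$ whose vertex is adjacent to $v$, in the order of their layers.
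This order is unambiguous, as all of these pairs conflict with each other.
Delete from the front of this list as many entries as there are marked attempts by neighbors of $v$ among the first $t$ attempts, or all entries if the list is shorter.
Starting from $\pi$, go through the remaining entries from back to front, and apply $f\mapsto f+(\unit_i-f)/\ell$ for each entry of color $i$.
Call the result $f_t^F(v)$, and define $Z^F$ like $Z$, with $f_t^F$ in place of $f_t$.

For $F=F^*$, the list of $v$ consists of the marked attempts by its neighbors in chronological order.
Hence, $f_t^{F^*}=f_t$ and $Z^{F^*}=Z$.
For a fixed $F$, however, $f_t^F$ is determined by the marks and by $u_1,\dots,u_t$.
Thus, $Z^F$ is a sum of $m$ martingale differences, each confined to a predictable interval of length $2/\gamma$.
Hoeffding's lemma gives $\E[\exp(\beta Z^F)]\le\exp(\beta^2m/(2\gamma^2))$ for all $\beta>0$.
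Together with \eqref{eq:kraft}, we obtain
\[
\E\bigl[\exp\bigl(\beta Z-|F^*|\ln(\eu\Delta)\bigr)\bigr]
\le\sum_F(\eu\Delta)^{-|F|}\,\E\bigl[\exp(\beta Z^F)\bigr]
\le\exp\Bigl(n+\frac{\beta^2m}{2\gamma^2}\Bigr).
\]
By Jensen's inequality,
\[
\E[Z]\le\frac n\beta+\frac{m\ln(\eu\Delta)}{\beta\ell}+\frac{\beta m}{2\gamma^2}.
\]
We choose $\beta=\gamma^2\xi$ and then $d_0$ so large that $\frac1{\gamma\ell}+\frac{\ln(\eu\Delta)}{\beta\ell}\le\frac\xi2$ for all $d\ge d_0$.
Then \eqref{eq:withZ} is at most $\xi m+(2/\gamma+1/\beta)n$.
\end{proof}

We now compare the changes of color with the recoveries.

\begin{proof}[Proof of Theorem~\ref{thm:extinction}]
Let $\gamma=\eta/k$ and $\pi_i=(1-w_i)_++(1-H)/k$.
Then $\pi$ is a probability vector with $\pi_i\ge\gamma$ and $w_i+\pi_i-1\ge\gamma$.
We apply Lemma~\ref{lem:recolor} with $\xi=\gamma/4$.
Among the first $m$ attempts, let $A_i$ be the expected number of non-void attempts of color $i$.
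Let $A_i'\le A_i$ be the expected number of those that hit a vertex, and let $B_i$ be the expected number of those that change the color of a vertex.
The left side of \eqref{eq:recolor} equals $\sum_i(A_i'-(A_i'-B_i)/\pi_i)$, and hence
\begin{equation}\label{eq:switch}
\sum_i\frac{B_i-(1-\pi_i)A_i}{\pi_i}\le\frac{\gamma m}4+K_0n .
\end{equation}

Between two infections of a vertex by $i$, the vertex catches another infection and thus takes another color.
Before its first infection by $i$, it also has another color at some point, either initially or because it catches another infection.
Hence, the number of infections by $i$ is at most the number of changes to color $i$.
Now stop the process at the $m$-th attempt or at $T$, whichever comes first.
Recoveries from $i$ occur at $w_i$ times the rate of attempts of color $i$, so their expected number is $w_iA_i$.
They outnumber the infections by $i$ by at most $n$.
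Therefore, $B_i\ge w_iA_i-n$.
Inserting this into \eqref{eq:switch} gives
\[
\gamma\sum_iA_i\le\frac{\gamma m}4+\Bigl(K_0+\frac k\gamma\Bigr)n .
\]
For $m=\lceil4(K_0+k/\gamma)n/\gamma\rceil$, we get $\sum_iA_i\le m/2$.
Thus, the process makes $m$ or more attempts with probability at most $1/2$.
As this holds from every configuration, the strong Markov property bounds the expected total number of attempts by $2m$.
The expected number of steps is then at most $4m+n$.
Before $T$, steps occur at a rate of at least $\rmin$, which yields the bound on $\E[T]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Take $\varepsilon\le1$ from Theorem~\ref{thm:survival}, and let $p=d/n$.
In the regular case, the expander mixing lemma gives $|e(U,W)-p|U||W||\le\varepsilon d\sqrt{|U||W|}\le\varepsilon pn^2$.
Thus, Theorems~\ref{thm:survival} to~\ref{thm:extinction} apply.

In $G(n,p)$, each of the $3^n$ pairs of disjoint sets violates the mixing condition with probability at most $2\exp(-\varepsilon^2dn/3)$, by a Chernoff bound.
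Hence, for $d\ge d_0$ and large $d_0$, the graph is $(p,\varepsilon)$-mixed with high probability.
For $d\ge d_0\ln n$, another Chernoff bound shows that the maximum degree is at most $d'=(1+\frac{\eta}{2k})d$ with high probability.
Since $H(d')\le H(d)+\eta/2$, Theorem~\ref{thm:extinction} applies with $d'$ and $\eta/2$.
\end{proof}

\section{Bounding the Survival Time on Perfectly Mixed Graphs}

In this section, the graph is perfectly mixed and all $c_i$ are constants, the smallest of which is $c_{\min}$.
The count $I_i$ increases at rate $c_is_iI_i$ and decreases at rate $c_iw_iI_i$.
With $g_i=s_i-w_i$, we thus have $\cL I_i=c_ig_iI_i$.
For a non-empty set $S\subseteq[k]$, put $y_0=\sum_{j\notin S}y_j$ and $w_0=1-\sum_{i\in S}(1-w_i)$.
Then
\begin{equation}\label{eq:Gamma}
\Gamma:=\sum_{i\in S}g_i=y_0-w_0-(|S|-1)X .
\end{equation}

\subsection{Two potentials}

The first potential bounds the total activity of the process.

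\begin{lemma}\label{lem:quadratic}
Let $\pi$ be a probability vector with positive entries, let $q_i=x_i+y_i$, and let $P=\sum_i\bigl(x_i+\frac12(q_i-\pi_i)^2\bigr)/\pi_i$.
Along \eqref{eq:ode}, we have $\dot P\le\sum_ic_ix_i(1-w_i-\pi_i)/\pi_i$.
The drift $\cL P$ satisfies the same bound up to an additive $O(1/n)$.
\end{lemma}

\begin{proof}
Since $\sum_i(q_i-\pi_i)^2/\pi_i=\sum_iq_i^2/\pi_i-1$, we have
\[
\dot P=\sum_i\frac{c_ix_i}{\pi_i}\Bigl(s_i(1+q_i)-w_i-\pi_i\sum_{j\ne i}\frac{y_jq_j}{\pi_j}\Bigr).
\]
Note that $q_i\le1-s_i$.
Moreover, $q_j\ge y_j$ and the Cauchy--Schwarz inequality show that the inner sum is at least $s_i^2/(1-\pi_i)$.
Hence, the bracket is at most $2s_i-s_i^2/(1-\pi_i)-w_i\le1-\pi_i-w_i$.
As $P$ is quadratic and steps of size $O(1/n)$ occur at rate $O(n)$, we have $\cL P=\dot P+O(1/n)$.
\end{proof}

The second potential detects the extinction of one of the infections in $S$.
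Let $\kappa=(\sum_{i\in S}1/c_i)^{-1}$, and consider the weighted geometric mean $M=\prod_{i\in S}I_i^{\kappa/c_i}$.
It satisfies $\min_{i\in S}I_i\le M\le\max_{i\in S}I_i$.

\begin{lemma}\label{lem:mean}
Let $N>0$, $\mu=M/N$, $\psi=\sqrt\mu/(1+\sqrt\mu)$, and $b=\kappa\min_iw_i/4$.
If $M>0$, then
\[
N\cL\psi\le\chi\cdot\Bigl(\kappa N\Gamma-\frac b\mu\Bigr),\qquad\text{where}\qquad
\chi=\frac{\sqrt\mu}{2(1+\sqrt\mu)^2}\in\Bigl[\tfrac18\min\{\mu^{1/2},\mu^{-1/2}\},\ \tfrac18\Bigr].
\]
\end{lemma}

\begin{proof}
For $\alpha\in(0,\frac12]$ and $j\ge1$, we have $(1+\frac1j)^\alpha\le1+\frac\alpha j$ and $(1-\frac1j)^\alpha\le1-\frac\alpha j-\frac\alpha{4j^2}$.
Using this with $\alpha=\kappa/(2c_i)$ and $j=I_i$ gives
\[
\cL\sqrt M\le\frac{\sqrt M}2\sum_{i\in S}\kappa\Bigl(g_i-\frac{w_i}{4I_i}\Bigr)\le\frac{\sqrt M}2\Bigl(\kappa\Gamma-\frac bM\Bigr).
\]
Since $\psi$ is an increasing, concave function of $\sqrt\mu$, we have $\cL\psi\le(1+\sqrt\mu)^{-2}\cL\sqrt\mu$, and the claim follows.
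\end{proof}

\subsection{The time until the next infection dies out}

\begin{lemma}\label{lem:next}
Let $S\ne\emptyset$ be the set of the infections that are present initially, and let $T_S$ be the first time at which one of them is extinct.
If $w_0>0$, then $\E[T_S]\in O(n^{1/3})$, uniformly over the initial configurations.
\end{lemma}

\begin{proof}
Let $N=n^{1/3}$ and $u=y_0-w_0\le1$.
The value $u$ never increases, and it decreases by $1/n$ at rate $y_0\sum_{i\in S}c_iI_i$.
We split the time until $T_S$ into two phases.

\textbf{Phase 1: reaching $u\le1/N$.}
We proceed in rounds.
A round starts when $u$ has some value $v>1/N$, and it ends after $m=\lfloor vn/(4k)\rfloor$ steps or at $T_S$.
Within the round, each of $u$, $X$, and the $g_i$ changes by at most $v/(4k)$.
We claim that the expected duration of the round is
\begin{equation}\label{eq:round}
O\bigl(\ln(2+nv^3)/v\bigr).
\end{equation}
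If the round starts with $X\ge v/(2k)$, then $I\ge m$ throughout, and the expected duration is $O(1)$.
Otherwise, \eqref{eq:Gamma} gives $\Gamma\ge v/2$ at the start.
Hence, some $i\in S$ starts with $g_i=g\ge v/(2k)$ and keeps $g_i\in[g/2,2g]$.
The odds of an upward jump of $I_i$ against a downward jump are $1+g_i/w_i$, which is $1+\Theta(g)$.

We compare with the gambler's ruin problem, continuing the walk with such odds after the round ends.
From a level $j\ge1$, the walk moves up and never returns to $j$ with probability $\Omega(g)$.
If $j\le1/g$, it moves down and reaches $0$ before returning to $j$ with probability $\Omega(1/j)$.
Thus, the expected number of visits to $j$ in the round is $O(\min\{j,1/v\})$.
Given the past, each visit lasts for an expected time of at most $1/(\varrho_ij)$.
Therefore, the levels $j\le mv$ contribute $O(\sum_{j\le mv}\min\{1,1/(jv)\})$, which is within \eqref{eq:round}.
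The at most $m$ steps made at higher levels contribute $O(m/(mv))=O(1/v)$.
This proves the claim.

While $u>0$, each step decreases $u$ with probability at least $\min_iw_0/(1+w_i)$, which is a positive constant.
For an integer $l\ge0$, the expected number of steps made while $0<u\le2^{l+1}/N$ is thus $O(2^ln/N)$.
Each round with $2^l/N<v\le2^{l+1}/N$, except possibly the last one, consists of $\Omega(2^ln/N)$ such steps.
Hence, there are $O(1)$ such rounds in expectation.
By \eqref{eq:round}, the phase takes an expected time of $\sum_lO((l+1)2^{-l}N)=O(N)$.

\textbf{Phase 2: $u\le1/N$.}
Let $D=2-Nu\ge1$.
By \eqref{eq:Gamma}, we have $N\Gamma\le2-D$.
Moreover, $D$ increases by $N^{-2}\le1$ at a rate of at least $c_{\min}y_0M$.
With the notation of Lemma~\ref{lem:mean}, this gives
\[
N\cL\psi\le\chi\cdot\Bigl(\kappa(2-D)-\frac b\mu\Bigr)\qquad\text{and}\qquad N\cL\frac1D\le-\frac{c_{\min}y_0\mu}{2D^2}.
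\]
Let $\mu_0=\min\{1,b/(2\kappa)\}$ and $\Phi=\psi+B/D$, for a large constant $B$.
We show that $N\cL\Phi\le-\Omega(1)$ before $T_S$, for large $n$.
\begin{itemize}
\item If $\mu\le\mu_0$, then $\kappa(2-D)\le b/(2\mu)$, and thus $N\cL\Phi\le N\cL\psi\le-b/16$.
\item If $\mu>\mu_0$ and $D\le4$, then $y_0\ge w_0-2/N\ge w_0/2$.
Thus, $N\cL\Phi\le\kappa/8-Bc_{\min}w_0\mu_0/64$, which is at most $-1$ for large $B$.
\item If $\mu>\mu_0$ and $D>4$, then $N\cL\psi\le-\Omega(D/\sqrt\mu)$.
If $y_0\ge w_0/2$, then also $N\cL(1/D)\le-\Omega(\mu/D^2)$, and one of $D/\sqrt\mu$ and $\mu/D^2$ is at least $1$.
If $y_0<w_0/2$, then $D\ge Nw_0/2$ and $\sqrt\mu\le N$, so $D/\sqrt\mu\ge w_0/2$.
\end{itemize}
Since $0\le\Phi\le1+B$, Lemma~\ref{lem:drift} bounds the expected length of this phase by $O(N)$.
\end{proof}

\subsection{The mean-field limit below the threshold}

The next lemma shows that a linear start avoids the nearly critical states, which are responsible for the order $n^{1/3}$.

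\begin{lemma}\label{lem:limit}
Let $H<1$.
Then each solution of \eqref{eq:ode} that starts with $\min_ix_i>0$ converges to a state with $X=0$ and $\max_ig_i<0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:quadratic} with $\pi_i=(1-w_i)_++(1-H)/k$ gives $\dot P\le-c_{\min}(1-H)X/k$.
Hence, $X$ is integrable over $[0,\infty)$.
All derivatives in \eqref{eq:ode} are bounded by a constant times $X$, so the solution converges, and its limit has $X=0$.
Since $\dot x_i=c_ig_ix_i$ and $x_i\to0$, no $g_i$ has a positive limit.

Let $S$ be the set of all $i$ with $g_i\to0$, and suppose that it is non-empty.
By \eqref{eq:Gamma}, we have $y_0\to w_0$.
The $x_j$ with $j\notin S$ decay exponentially, and
\[
y_0(t)\ge w_0-\int_t^\infty\sum_{j\notin S}\varrho_jx_j .
\]
Together with \eqref{eq:Gamma} and the integrability of $X$, this shows that $\int_0^t\Gamma$ is bounded from below.
However, $\int_0^t\Gamma=\sum_{i\in S}c_i^{-1}\ln(x_i(t)/x_i(0))$ tends to $-\infty$, which is a contradiction.
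\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
If $\Omega(n)$ vertices are infected initially, waiting for each of them to recover once takes an expected time of $\Omega(\ln n)$.
This gives the lower bounds in items 1 and 2.

\textbf{Item 1.}
By passing to subsequences, it suffices to prove the upper bound for initial states that converge in $\Sigma$ as $n\to\infty$.
Consider the solution of \eqref{eq:ode} that starts at their limit.
By Lemma~\ref{lem:limit}, there is a constant $\gamma>0$ such that it converges to a state with $X=0$ and $\max_ig_i\le-3\gamma$.
Whenever $\max_ig_i\le-\gamma$, we have $\cL I\le-c_{\min}\gamma I$, and the next step is a recovery with probability at least $\frac12+\gamma'$, for a constant $\gamma'>0$.

By Lemma~\ref{lem:accurate} and Gr\"onwall's inequality, there is a constant time at which $X\le\gamma\gamma'$ and $\max_ig_i\le-2\gamma$ with probability $1-\eu^{-\Omega(n)}$.
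Then $\max_ig_i\le-\gamma$ during the next $\lfloor\gamma n\rfloor$ steps.
By Lemma~\ref{lem:drift}, the expected time until these steps are made or the process dies out is $O(\ln n)$.
By the Azuma--Hoeffding inequality, the process dies out within these steps with probability $1-\eu^{-\Omega(n)}$.
In the exceptional cases, the expected remaining time is $O(n)$ by Theorem~\ref{thm:extinction}, so they contribute $o(1)$.

\textbf{Item 2.}
Here, $\cL I\le-c_{\min}\min_i(w_i-1)I$ always holds, and Lemma~\ref{lem:drift} applies.

\textbf{Item 3.}
Every set $S$ has $w_0\ge1-H>0$.
Applying Lemma~\ref{lem:next} at most $k$ times gives the upper bound.

For the lower bound, say $w_1\le1$, and let $N=\lceil n^{1/3}\rceil$.
Start with $I_1=2N$, $R_2=\lfloor w_1n\rfloor-2N$, and all other vertices recovered from infection $1$.
For a constant $\xi\in(0,1)$, we have $|g_1|\in O(1/N)$ during the first $m=\lfloor\xi N^2\rfloor$ steps.
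Over these steps, $I_1$ is thus the sum of a martingale with variance at most $m$ and a total drift of $O(\xi N)$.
By Kolmogorov's inequality, for small $\xi$, it stays in $[N,3N]$ for $m$ steps with probability at least $1/2$.
Each step made in this range takes an expected time of $\Omega(1/N)$.
Hence, $\E[T]\in\Omega(m/N)=\Omega(N)$.

\textbf{Item 4.}
Let $N=\lceil\sqrt n\rceil$.
Every proper subset $S$ of $[k]$ has $w_0=\sum_{j\notin S}(1-w_j)>0$.
By Lemma~\ref{lem:next}, the process thus dies out in an expected time of $O(n^{1/3})$ once one infection is extinct.
For $S=[k]$, we have $y_0=w_0=0$, and \eqref{eq:Gamma} gives $\Gamma=-(k-1)X\le-M/n$.
Lemma~\ref{lem:mean} yields
\[
N\cL\psi\le-\chi\cdot(\kappa\mu+b/\mu)\le-\min\{\kappa,b\}/8 .
\]
Since $0\le\psi\le1$, the first infection dies out after an expected time of $O(N)$, by Lemma~\ref{lem:drift}.

For the lower bound, let $\pi_i=1-w_i$, and start with $I_i=N$ and $|q_i-\pi_i|\le1/n$ for all $i$.
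Then $nP\in O(N)$ initially, and $\cL(nP)\le K_1$ for a constant $K_1>0$, by Lemma~\ref{lem:quadratic}.
Hence, $nP+K_1(N-t)$ is a non-negative supermartingale for $t\in[0,N]$.
As $I\le nP$, there is a constant $K_2$ such that, with probability at least $3/4$, we have $I\le K_2N$ on all of $[0,N]$.

Stop the process as soon as $I>K_2N$ or $M<N/2$.
Before this happens, all $I_i$ are in $\Theta(N)$.
Thus, $\ln M$ makes jumps of size $O(1/N)$ at rate $O(N)$, and its drift $\kappa\Gamma+O(1/N)$ has absolute value $O(1/N)$.
By Doob's inequality, there is a constant $\xi\in(0,1)$ such that, with probability at least $3/4$, the stopped value of $\ln M$ differs from its initial value $\ln N$ by less than $\ln2$ up to time $\xi N$.
With probability at least $1/2$, both events occur.
Then the process is not stopped by time $\xi N$, and so $T>\xi N$.
\end{proof}

\end{document}
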